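\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Zero-Sum Persuasion with Arbitrary\\ Preferences and Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Senders with zero-sum preferences persuade a receiver using conditionally independent experiments. Ravindran and Cui showed that, with piecewise analytic utilities and finitely many signals, all equilibria are fully revealing exactly when some utility is nonlinear on each edge of the simplex. We remove both restrictions. With bounded measurable utilities and arbitrary experiments, all equilibria are fully revealing if and only if, on each edge, the Bayesian reweightings of some sender's utility span a Cobb--Douglas function. We also determine which sets of states can be pooled, and we give the corresponding characterization for finite signals with no assumption on utilities beyond zero-sumness. For piecewise smooth utilities our criterion reduces to nonlinearity on a set of positive measure. We find the sharp rates of oscillation and of decay at which nonlinearity stops being sufficient.
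\end{abstract}

\section{Introduction}

When do opposed interests force the truth to come out? Two litigants, lobbies or candidates commission independent studies, and whatever one gains from the audience's conclusions the other loses. Full revelation is always an equilibrium, since nobody can take back what a rival discloses. The question is whether there is any other.

\citet{RC}, henceforth RC, answer it under two restrictions: utilities are piecewise analytic in the receiver's belief, and experiments have finitely many signals. Their Theorem 1 says that all equilibria are fully revealing if and only if, on each edge of the simplex, some sender's utility is nonlinear. Neither restriction can simply be deleted. There are continuous nonlinear utilities for which an almost uninformative two-signal test is an equilibrium. And a sender who may use a continuum of signals, or may randomize freely among finite experiments, can blur away any nonlinearity confined to a null set. For infinite signals RC obtain only a sufficient condition, a nonzero normalized slope at an end of each edge.

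Our main result is an exact characterization without either restriction. Call a \emph{tilt} of a utility the function obtained by reweighting the states according to Bayes' rule. For bounded measurable utilities and arbitrary experiments, all equilibria are fully revealing if and only if, on each edge, the closed linear span of the tilts of some sender's utility contains a function $\beta^\alpha(1-\beta)^{1-\alpha}$ with $0\le\alpha\le1$ (Theorem~\ref{thm:main}). The same condition on larger faces determines which sets of states can be pooled (Proposition~\ref{prop:pool}). A lexicographic version settles RC's own finite-signal game for arbitrary utilities (Theorem~\ref{thm:finite}).

The intuition is as follows. In equilibrium, the information on the table must make every tilt of every utility average to zero. A Cobb--Douglas function is positive wherever states are pooled, so it can average to zero only if there is no pooling. The substance of the theorem is that nothing else stands in the way: if the tilts span no such function, we construct an equilibrium that conceals information.

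We then work out what the criteria say in concrete classes. For piecewise smooth utilities, RC's characterizations of revelation and of pooling extend to arbitrary experiments once nonlinearity is required on a set of positive measure (Theorem~\ref{thm:smooth}). For utilities that are H\"older continuous at the vertices, the criterion becomes an explicit test on a Laplace transform (Proposition~\ref{prop:test}). Finally, nonlinearity suffices if a utility changes sign $o(\log(1/\eta))$ times up to distance $\eta$ from one end of an edge, or if it vanishes at the ends faster than a square root. Both rates are sharp (Proposition~\ref{prop:sharp}).

Section 2 sets out the model and Section 3 explains the binary case. Section 4 states the general results and Section 5 applies them. Section 6 discusses the assumptions that remain, and Section 7 concludes. Proofs are in Appendix A.

\textbf{Related literature.} The model builds on \citet{KG}. When senders can correlate their experiments arbitrarily, a sender can respond to each posterior separately, and \citet{GK} obtain full revelation in zero-sum games. RC is the closest work with conditional independence. The normalization of utilities and the deviation behind our Lemma~\ref{lem:neutral} are theirs. \citet{DP} study a persuader facing an adversarial nature, and \citet{H} study the computation of equilibria with general preferences. We know of no earlier necessary and sufficient condition for either of the two games as we define them below.

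Several of our tools have a history. Expectations of Cobb--Douglas functions are Hellinger transforms, equivalent to the R\'enyi divergences that order experiments in large samples \citep{MPST}. Our Lemma~\ref{lem:positive} is a weighted version of the theorem that a function with positive integral has a nonnegative convolution with some nonzero nonnegative function; see \citet{DE} and \citet{RS}. The geometric series in its proof is Ruzsa and Sz\'ekely's device, which \citet{PST} brought to economics. Theorem~\ref{thm:finite} adapts ideas from the study of positive polynomials in ideals \citep{Han,ET}. Proposition~\ref{prop:test} is in the spirit of \citet{DSS}. Proposition~\ref{prop:sharp} uses the analytic transform of \citet{Dom} and the method of \citet{Pol} for counting sign changes; compare \citet{EN}.

\section{Model}

There is a set $\Omega$ of $N\ge2$ states, $N$ finite, and a prior $\beta^0$ with full support. Each of $M\ge2$ senders chooses an experiment, all at the same time, and the experiments are independent given the state. A receiver sees the experiments and their realizations and forms a posterior $\beta$. Sender $i$ gets $u_i(\beta)$, where $\sum_iu_i=0$. Subtracting a linear function from $u_i$ changes expected payoffs by a constant, so we normalize $u_i(\delta_k)=0$ at each degenerate belief $\delta_k$. A utility is then linear on a face of the simplex exactly when it vanishes there.

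\textbf{Two games.} In the \emph{finite game}, a sender may choose any experiment with finitely many signals, and the $u_i$ are arbitrary real functions. In the \emph{unrestricted game}, she may choose any experiment, and the $u_i$ are bounded and Borel. The solution concept is Nash equilibrium.

The unrestricted game also describes the mixed equilibria of the finite game. The receiver sees which experiment was chosen, so a lottery over experiments is itself an experiment. Conversely, the extreme distributions of beliefs with mean $\beta^0$ have at most $N$ atoms, so by Choquet's theorem every experiment is equivalent to a lottery over finite ones.

\textbf{Likelihoods.} Products and quotients of vectors are taken coordinatewise, $|x|=\sum_kx_k$, and $[y]$ is the unit mass at $y$. We identify a signal with its vector of likelihoods. An experiment is then a finite measure $\mu$ on $\R_+^\Omega$ with $\int y_k\,\mu(dy)=1$ for all $k$, and in state $k$ the signal has law $y_k\mu(dy)$. Running $\mu$ and $\nu$ independently gives $\mu\circ\nu$, the image of $\mu\otimes\nu$ under $(y,y')\mapsto yy'$. We use this notation for other finite measures as well.

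Extend each function $u$ of beliefs to $\R_+^\Omega$ by $u(x)=|x|\,u(x/|x|)$ and $u(0)=0$. Put
\[
W_i^\mu(x)=\int u_i(xy)\,\mu(dy),
\qquad\text{so that}\qquad
W_i^{\mu\circ\nu}(x)=\int W_i^\mu(xy)\,\nu(dy).
\]
A profile with \emph{aggregate} $\mu=\mu_1\circ\dots\circ\mu_M$ pays sender $i$ the amount $W_i^\mu(\beta^0)$.

\textbf{Pooling.} For nonempty $\Theta\subseteq\Omega$, let $O_\Theta$ be the set of $x\in\R_+^\Omega$ whose support is exactly $\Theta$. Write $\Delta(\Theta)$ for the face spanned by $\Theta$ and $\Delta^\circ(\Theta)=\Delta(\Theta)\cap O_\Theta$ for the open face. An experiment $\mu$ \emph{pools} $\Theta$ if $\mu\{y:y_k>0\ \forall k\in\Theta\}>0$, that is, if with positive probability the receiver rules out no state in $\Theta$. A profile pools $\Theta$ if its aggregate does, which happens exactly when every sender's experiment does. It is \emph{fully revealing} if it pools no pair of states.

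\section{Two Senders and a Binary State Space}

Let $\Omega=\{0,1\}$, let $\beta$ be the probability of state $1$, and write $u=u_1=-u_2$. We first show that nonlinearity is not the right condition in general.

\begin{example}\label{ex:cos}
For $0<\alpha<1$ and $\lambda>0$, let
\[
u(\beta)=\beta^\alpha(1-\beta)^{1-\alpha}\cos\Big(\lambda\log\frac{\beta}{1-\beta}\Big).
\]
This function is continuous on $[0,1]$ and analytic on $(0,1)$. Take $\alpha=1/2$, and let $\mu$ be the test that reports the true state with probability $q$, where $\log\frac q{1-q}=\frac{\pi}{2\lambda}$. With $t=\log(x_1/x_0)$,
\[
W_1^\mu(x)=\sqrt{q(1-q)x_0x_1}\,\big[\cos(\lambda t+\tfrac\pi2)+\cos(\lambda t-\tfrac\pi2)\big]=0 .
\]
Against $\mu$ every experiment pays zero, so $(\mu,\mu)$ is an equilibrium. It never reveals the state, and for large $\lambda$ it is almost uninformative.
\end{example}

\subsection{Analysis}

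Call an experiment $\mu$ \emph{neutral} if $W_i^\mu(x)=0$ for all $i$ and $x$. The next lemma and definition apply to any $M$ and $N$.

\begin{lemma}\label{lem:neutral}
In either game, the aggregate of every equilibrium is neutral. Conversely, if $\mu$ is a feasible neutral experiment, then $(\mu,\dots,\mu)$ is an equilibrium.
\end{lemma}

RC's deviation shows that no sender can have a positive expected payoff at any interim belief. Since payoffs sum to zero, these inequalities become equalities for the aggregate. Equalities survive linear combinations and limits, which suggests the following notion.

\begin{definition}
A \emph{tilt} of $u$ on $\Theta$ is a function $x\mapsto u(xy)$ on $O_\Theta$, where $y\in O_\Theta$. A bounded Borel utility $u$ \emph{spans} $g\in L^\infty(\Delta^\circ(\Theta))$ if $g$ is in the weak$^*$ closed linear span of the tilts, restricted to $\Delta^\circ(\Theta)$. Equivalently, every Lebesgue integrable function that is orthogonal to all tilts is orthogonal to $g$. A \emph{Cobb--Douglas function} on $\Theta$ is $\prod_{k\in\Theta}\beta_k^{\alpha_k}$ with $\alpha\in\Delta(\Theta)$.
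\end{definition}

\begin{prop}\label{prop:binary}
With two senders and two states, all equilibria of the unrestricted game are fully revealing if and only if $u$ spans $\beta^\alpha(1-\beta)^{1-\alpha}$ for some $\alpha\in[0,1]$.
\end{prop}

This is a case of Theorem~\ref{thm:main} below. Suppose, for instance, that $u'(0)=c\ne0$. As $\eps\to0$, the tilts $u(x_0/\eps,x_1)$ converge boundedly to $cx_1$ on beliefs, so $u$ spans the function $\beta$. RC's slope condition thus corresponds to the exponents $\alpha=0$ and $\alpha=1$. In Example~\ref{ex:cos} the tilts span only a cosine and a sine, each multiplied by $\beta^\alpha(1-\beta)^{1-\alpha}$, and the criterion fails.

For the harder direction, suppose that $u$ spans no Cobb--Douglas function. Duality and compactness give a \emph{signed} distribution of signals that averages all tilts to zero and whose Hellinger transform is positive at every $\alpha$. It remains to get rid of the negative probabilities. We do this by adding independent noise whose log-density bends so slowly that, near any point, it looks like a single exponential.

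\section{Main Result}

With more states, payoffs on different faces could offset one another. The next lemma shows that faces, and senders, can nevertheless be examined one at a time. Say that $u$ \emph{cancels on} $\Theta$ if there is a nonzero finite positive measure $\nu$ on $O_\Theta$ with $\int|y|\,d\nu<\infty$ and
\begin{equation}\label{eq:cancel}
\int u(xy)\,\nu(dy)=0\qquad\text{for all }x\in O_\Theta .
\end{equation}
Say that it \emph{cancels finitely} if $\nu$ can be chosen with finite support. In Example~\ref{ex:cos}, for any $\alpha$, the measure $[(1,1)]+e^{-\alpha\pi/\lambda}[(1,e^{\pi/\lambda})]$ will do.

\begin{lemma}\label{lem:faces}
A set $\Omega'\subseteq\Omega$ is pooled in some equilibrium of the unrestricted game if and only if every $u_i$ cancels on every nonempty $\Theta\subseteq\Omega'$. The same holds for the finite game with ``cancels finitely''.
\end{lemma}

The argument outlined in Section 3 shows that a utility fails to cancel on $\Theta$ exactly when it spans a Cobb--Douglas function there. This gives the following.

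\begin{prop}\label{prop:pool}
In the unrestricted game, $\Omega'$ is pooled in no equilibrium if and only if some $u_i$ spans a Cobb--Douglas function on some $\Theta\subseteq\Omega'$ with $|\Theta|\ge2$.
\end{prop}

Taking $\Omega'$ to be a pair yields our main theorem.

\begin{theorem}\label{thm:main}
Let the utilities be bounded, Borel and zero-sum, and allow all experiments. All equilibria are fully revealing if and only if, for each pair of states $\{l,k\}$, some sender's utility spans $\beta_l^{\alpha}\beta_k^{1-\alpha}$ on $\{l,k\}$ for some $\alpha\in[0,1]$.
\end{theorem}

The condition does not involve the prior.

\subsection{Finite signals}

In the finite game single beliefs matter, and a sender can target the most extreme signal that her rivals use. To capture this we let Cobb--Douglas functions take the values $0$ and $\infty$.

\begin{definition}
A \emph{lexicographic Cobb--Douglas function} on $\Theta$ is a map $\chi:O_\Theta\to[0,\infty]$ such that $\chi(c\one)=c$ for $c>0$, $\chi(\one/x)=1/\chi(x)$, and $\chi(xy)=\chi(x)\chi(y)$ whenever both factors are finite. Here $\one$ is the indicator of $\Theta$, and division is within $\Theta$. A utility \emph{pointwise spans} $\chi$ if, on each finite set where $\chi$ is finite, $\chi$ agrees with some linear combination of its tilts.
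\end{definition}

\begin{theorem}\label{thm:finite}
In the finite game with arbitrary zero-sum utilities, $\Omega'$ is pooled in no equilibrium if and only if some $u_i$ pointwise spans a lexicographic Cobb--Douglas function on some $\Theta\subseteq\Omega'$ with $|\Theta|\ge2$. In particular, all equilibria are fully revealing if and only if, for each pair of states, some $u_i$ does so on that pair.
\end{theorem}

With two states, let $\chi(x)$ be $0$, $x_0$ or $\infty$ according as $x_1>x_0$, $x_1=x_0$ or $x_1<x_0$. If there is a largest belief at which $u\ne0$, a multiple of a single tilt equals $\chi$ wherever $\chi$ is finite. This is RC's argument from extreme signals.

\section{Applications}

\subsection{Piecewise smooth utilities}

Call $u$ \emph{piecewise smooth} if the simplex has a finite partition into convex sets, on each of which $u$ agrees with a $C^\infty$ function on the whole simplex. This includes RC's class.\footnote{We take ``analytic on a piece'' to mean analytic near its closure. Example~\ref{ex:cos} shows that analyticity on an open piece would not suffice for their theorem.}

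\begin{theorem}\label{thm:smooth}
In the unrestricted game with piecewise smooth utilities, $\Omega'$ is pooled in no equilibrium if and only if, for some $\Theta\subseteq\Omega'$ with $|\Theta|\ge2$, some $u_i$ is nonzero on a subset of $\Delta^\circ(\Theta)$ of positive Lebesgue measure. In particular, all equilibria are fully revealing if and only if, on each edge, some $u_i$ is nonzero on a set of positive length.
\end{theorem}

This replaces the sufficient condition in RC's Proposition 5 by an exact one, and extends their Proposition 2 to arbitrary experiments. In their voting example, one candidate wins near both ends of an edge and the other wins in the middle. The slope condition fails there, but Theorem~\ref{thm:smooth} still gives full revelation.

\subsection{An explicit test on an edge}

Fix an edge and a utility $u$ on it. Write
\[
f(t)=\frac{u(\beta)}{\sqrt{\beta(1-\beta)}},\qquad t=\log\frac\beta{1-\beta},
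\]
and define the one-sided transforms
\[
L^+(z)=\int_0^\infty f(t)e^{-zt}\,dt,\qquad L^-(z)=-\int_{-\infty}^0f(t)e^{-zt}\,dt .
\]
For bounded Borel $u$ they converge at least for $\re z>\frac12$ and $\re z<-\frac12$ respectively. Let $\Sigma$ be the strip $|\re z|<\frac12$.

\begin{prop}\label{prop:test}
Let $u$ be Borel with $|u(\beta)|\le C[\beta(1-\beta)]^\eps$ for some $\eps>0$. Then $u$ cancels on the edge if and only if $L^+$ and $L^-$ are restrictions of one meromorphic function $L$ on $\C$ that has no real pole and is, on $\Sigma$, a ratio of two bounded holomorphic functions.
\end{prop}

By Lemma~\ref{lem:faces}, a pair of states can be pooled exactly when every sender's utility passes this test. The answer can be delicate.

\begin{example}\label{ex:muntz}
With two senders and two states, let $u=u_1$ be the continuous utility with $f(t)=\sum_na_n\cos(\lambda_nt)$, where $a_n\neq0$, $\sum|a_n|<\infty$ and $0<\lambda_1<\lambda_2<\dots\to\infty$. All equilibria of the unrestricted game are fully revealing if and only if
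\[
\sum_ne^{-\pi\lambda_n}=\infty .
\]
For $\lambda_n=c\log(n+1)$ this means $c\le1/\pi$, whereas all equilibria of the finite game are fully revealing for every $c>0$. So the two games differ even for continuous utilities.
\end{example}

\subsection{When nonlinearity is enough}

Say that $u$ \emph{oscillates slowly} at $\beta=1$ if there are $0<t_1<t_2<\cdots$ with $t_n/n\to\infty$ such that, on each interval $(t_n,t_{n+1})$, either $f\ge0$ or $f\le0$. This allows $o(\log(1/\eta))$ sign changes between a fixed belief near $1$ and $1-\eta$. Slow oscillation at $\beta=0$ is defined symmetrically.

\begin{prop}\label{prop:sharp}
A bounded Borel utility that is not almost everywhere zero on an edge does not cancel there if either
\begin{enumerate}
\item[(a)] it oscillates slowly at one end, or
\item[(b)] for some $\alpha\in(0,1)$, the ratio $u(\beta)/[\beta^\alpha(1-\beta)^{1-\alpha}]$ is bounded and tends to zero at one end.
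\end{enumerate}
An arbitrary utility that satisfies (a) and is not identically zero on the edge does not cancel finitely.
\end{prop}

Both conditions are sharp by Example~\ref{ex:cos}. That utility has about $(\lambda/\pi)\log(1/\eta)$ sign changes, with $\lambda>0$ as small as we like, and the ratio in (b) is bounded. In particular, H\"older continuity at the vertices with exponent above $1/2$ makes almost-everywhere nonlinearity decisive, and exponent $1/2$ does not.

A utility that vanishes on an edge cancels against a point mass. One that vanishes almost everywhere cancels against a measure with a density. Lemma~\ref{lem:faces} therefore gives the following, whose first part contains RC's Theorem 1.

\begin{corollary}
Suppose that on each edge each $u_i$ oscillates slowly at one end. All equilibria of the finite game are fully revealing if and only if, on each edge, some $u_i$ is not identically zero. All equilibria of the unrestricted game are fully revealing if and only if, on each edge, some $u_i$ is not almost everywhere zero.
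\end{corollary}

\section{Discussion of Assumptions}

\textbf{The number of signals.} Our finite game puts no cap on the number of signals. The deviation in Lemma~\ref{lem:neutral} uses at most $N$, so our conditions still rule out pooling under any cap of at least $N$. The pooling equilibria that we construct may need more.

\textbf{Regularity.} Boundedness and measurability make all payoffs in the unrestricted game well defined, and Theorem~\ref{thm:main} assumes nothing further about the shape of utilities. At that level of generality its criterion is a spanning condition. We have reduced it to an explicit test only in the classes of Section 5.

\textbf{States and preferences.} Like RC, we assume finitely many states and zero-sum payoffs. The proofs use both, and we make no claim without them.

\section{Conclusion}

Under zero-sum competition, states can stay pooled only if some independent evidence averages every sender's stake to zero at every belief. Cobb--Douglas functions are the only obstruction to finding such evidence, and their lexicographic versions are the only obstruction with finite signals. For regular utilities, RC's conclusion survives continuous signals and mixed strategies, apart from nonlinearities on null sets. Any other exception on an edge must oscillate at both ends at least at a logarithmic rate along some sequence of scales.

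\appendix
\section{Appendix A: Proofs}

In the unrestricted game $|u_i(x)|\le C|x|$, and all measures below have finite first moments. This justifies the uses of Fubini's theorem in the likelihood coordinates. In the finite game all integrals are finite sums.

\subsection{Proof of Lemma \ref{lem:neutral}}

Take an equilibrium with aggregate $\mu$, and let $\mu_{-i}$ be the aggregate of the senders other than $i$. Each $u_i$ vanishes on the coordinate axes, so the fully revealing experiment $\sum_k[\delta_k]$ guarantees a payoff of zero. Payoffs sum to zero, so all equilibrium payoffs are zero.

Given $x\ne0$, let $\eps$ be the largest number with $\eps x\le\beta^0$. The experiment
\[
[\eps x/\beta^0]+\sum_k(1-\eps x_k/\beta_k^0)\,[\delta_k]
\]
has at most $N$ signals and pays sender $i$ the amount $\eps W_i^{\mu_{-i}}(x)$. Hence $W_i^{\mu_{-i}}\le0$, and so $W_i^\mu(x)=\int W_i^{\mu_{-i}}(xy)\,\mu_i(dy)\le0$. As $\sum_iW_i^\mu=0$, every $W_i^\mu$ vanishes.

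Conversely, in $(\mu,\dots,\mu)$ each sender faces at least one copy of $\mu$. Her payoff from any experiment is an integral of $W_i^\mu$, which is zero. \qed

\subsection{Proof of Lemma \ref{lem:faces}}

If $\Theta\subseteq\Theta'$, we \emph{lift} a measure from $O_\Theta$ to $O_{\Theta'}$ by setting the new coordinates equal to $1$. Suppose that $\kappa$ is a $\circ$-product of measures on $O_{\Theta'}$, one of which is the lift of a measure satisfying \eqref{eq:cancel} for $u$ on $\Theta$. Integrating over that factor first gives
\begin{equation}\label{eq:lift}
\int u(xy)\,\kappa(dy)=0\qquad\text{whenever }\supp(x)\cap\Theta'=\Theta .
\end{equation}
The integral is also zero when $\supp(x)\cap\Theta'$ is empty.

\emph{`If' direction.} For each $i$ and each nonempty $\Theta\subseteq\Omega'$, lift a cancelling measure to $O_{\Omega'}$, and let $\kappa$ be the product of all these lifts. By \eqref{eq:lift}, $\int u_i(xy)\,\kappa(dy)=0$ for all $i$ and $x$. For small $\eps>0$,
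\[
\mu=\eps\kappa+\sum_k\Big(1-\eps\int y_k\,d\kappa\Big)[\delta_k]
\]
is a neutral experiment that pools $\Omega'$. Apply Lemma~\ref{lem:neutral}.

\emph{`Only if' direction.} By Lemma~\ref{lem:neutral}, some neutral $\mu$ pools $\Omega'$. Fix $i$ and use induction on $|\Theta|$. On a singleton $u_i$ vanishes, so it cancels. For larger $\Theta$, let $\kappa$ be the product of the lifts to $O_\Theta$ of cancelling measures for all nonempty proper subsets. Let $\mu'\ne0$ be the restriction of $\mu$ to $\{y:y_k>0\ \forall k\in\Theta\}$. For $x\in O_\Theta$, neutrality and \eqref{eq:lift} give
\[
0=\iint u_i(xyy')\,\kappa(dy')\,\mu(dy)=\iint u_i(xyy')\,\kappa(dy')\,\mu'(dy).
\]
So $\mu'\circ\kappa$, a nonzero measure on $O_\Theta$, satisfies \eqref{eq:cancel}.

Both constructions preserve finite support. \qed

\subsection{Proof of Proposition \ref{prop:pool} and Theorem \ref{thm:main}}

Fix $\Theta$ with $|\Theta|\ge2$ and a bounded Borel $u$. Put
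\[
T=\Big\{t\in\R^\Theta:\sum_kt_k=0\Big\},\qquad f(t)=u(e^t),\qquad w(t)=\max_ke^{t_k}.
\]
Then $w\ge1$, $w(s+t)\le w(s)w(t)$ and $|f|\le Cw$. The space $A$ of real functions with $\|\phi\|=\int_T|\phi|\,w<\infty$ is a Banach algebra under convolution. For $\alpha\in\Delta(\Theta)$ let $\hat\phi(\alpha)=\int e^{\alpha\cdot s}\phi(s)\,ds$. Since $e^{\alpha\cdot s}\le w(s)$, the function $\hat\phi$ is continuous and bounded by $\|\phi\|$, and $\widehat{\phi*\psi}=\hat\phi\hat\psi$. The set
\[
I=\Big\{\phi\in A:\int f(t+s)\phi(s)\,ds=0\text{ for all }t\in T\Big\}
\]
is a closed ideal of $A$.

\begin{lemma}\label{lem:positive}
If $\phi\in A$ and $\hat\phi>0$ on $\Delta(\Theta)$, then $\phi*\rho>0$ almost everywhere for some $\rho\in A$.
\end{lemma}

\begin{proof}
Let $4c=\min\hat\phi>0$. Write $\phi=\phi_0+\phi_1$, where $\phi_0$ has bounded support and $\|\phi_1\|\le c$. Then $\hat\phi_0\ge3c$. For $0<\eps<1$ define
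\[
H(t)=\frac{1+\eps}{\eps}\log\sum_ke^{\eps t_k},\qquad \rho_0=e^{-H},\qquad \alpha_k(t)=\frac{e^{\eps t_k}}{\sum_le^{\eps t_l}} .
\]
We have $w\rho_0\le e^{-\eps\max_kt_k}$, which is integrable on $T$, so $\rho_0\in A$. The gradient of $H$ is $(1+\eps)\alpha(t)$, with $\alpha(t)\in\Delta(\Theta)$, and its Hessian has norm at most $2\eps$. Hence $H(t)-H(t-s)=\alpha(t)\cdot s+O(\eps)$, uniformly in $t\in T$ and $s\in\supp\phi_0$. It follows that
\[
\frac{(\phi_0*\rho_0)(t)}{\rho_0(t)}=\int e^{H(t)-H(t-s)}\phi_0(s)\,ds=\hat\phi_0(\alpha(t))+O(\eps)
\]
uniformly in $t$. Fix $\eps$ so small that $\phi_0*\rho_0\ge2c\rho_0$.

Let $\psi=|\phi_1|/(2c)$, so that $\|\psi\|\le1/2$, and put
\[
\rho=\rho_0+\psi*\rho_0+\psi*\psi*\rho_0+\cdots\in A .
\]
Since $\psi\ge0$, we have $\phi_0*\rho\ge2c\rho$. Also $\phi_1*\rho\ge-2c\,\psi*\rho=-2c(\rho-\rho_0)$. Adding the two gives $\phi*\rho\ge2c\rho_0>0$.
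\end{proof}

\begin{lemma}\label{lem:equiv}
The following are equivalent:
\begin{enumerate}
\item[(i)] $u$ cancels on $\Theta$;
\item[(ii)] $I$ contains a nonzero $\phi\ge0$;
\item[(iii)] for each $\alpha\in\Delta(\Theta)$, some $\phi\in I$ has $\hat\phi(\alpha)\ne0$;
\item[(iv)] $u$ spans no Cobb--Douglas function on $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Write $y\in O_\Theta$ uniquely as $c(y)e^{s(y)}$ with $c(y)>0$ and $s(y)\in T$. Let $m$ be the image of $c(y)\nu(dy)$ under $s$. Then $m\ne0$ and $\int w\,dm\le\int|y|\,d\nu<\infty$, and \eqref{eq:cancel} becomes
\begin{equation}\label{eq:log}
\int f(t+s)\,m(ds)=0\qquad\text{for all }t\in T .
\end{equation}
Convolve $m$ with a nonzero, nonnegative, continuous function of compact support.

(ii)$\Rightarrow$(i). Take for $\nu$ the image of $\phi(s)\,ds$ under $s\mapsto e^s$.

(ii)$\Rightarrow$(iii). Such a $\phi$ has $\hat\phi>0$ on $\Delta(\Theta)$.

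(iii)$\Rightarrow$(ii). By continuity and compactness, there are $\phi_1,\dots,\phi_n\in I$ whose transforms have no common zero in $\Delta(\Theta)$. Then $\phi=\sum_j\phi_j*\phi_j\in I$ has $\hat\phi=\sum_j\hat\phi_j^2>0$. Lemma~\ref{lem:positive} gives a positive element $\phi*\rho$ of $I$.

(iii)$\Leftrightarrow$(iv). Extend $g\in L^\infty(\Delta^\circ(\Theta))$ homogeneously and send it to $t\mapsto g(e^t)$. This is a weak$^*$ homeomorphism onto $A^*$. It sends the tilts to the positive multiples of the translates of $f$, and $\prod\beta_k^{\alpha_k}$ to $e^{\alpha\cdot t}$. By the bipolar theorem, $u$ spans this function exactly when $\hat\phi(\alpha)=0$ for all $\phi\in I$.
\end{proof}

Proposition~\ref{prop:pool} follows from Lemmas~\ref{lem:faces} and~\ref{lem:equiv}. Theorem~\ref{thm:main} and Proposition~\ref{prop:binary} follow by applying it to pairs. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

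By Lemma~\ref{lem:faces}, it suffices to show that $u$ fails to cancel finitely on $\Theta$ if and only if it pointwise spans a lexicographic Cobb--Douglas function $\chi$.

\emph{`If' direction.} Suppose a finitely supported $\nu$ satisfies \eqref{eq:cancel}. The relation $y\preceq y'$ defined by $\chi(y/y')<\infty$ is complete and transitive. Choose a greatest element $y^*$ of $\supp\nu$, and replace $\nu$ by its image under $y\mapsto y/y^*$. This preserves \eqref{eq:cancel}, and now $\chi$ is finite on $\supp\nu$, which contains $\one$. Every tilt integrates to zero against $\nu$, so $\int\chi\,d\nu=0$. But this integral is at least $\nu(\{\one\})>0$, a contradiction.

\emph{`Only if' direction.} The finitely supported signed measures on the group $O_\Theta$ form a ring under $\circ$, which we now write as multiplication, with unit $1=[\one]$. It is an integral domain because the group is abelian and torsion-free. Those elements satisfying \eqref{eq:cancel} form an ideal $I_0$. By assumption $I_0$ is disjoint from the set $P$ of nonzero nonnegative elements.

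In the field of fractions, let
\[
\mathcal R=\{a/p:\ p\in P,\ \supp a\subseteq\supp p\}.
\]
This is a real algebra, because $\supp(pp')=(\supp p)(\supp p')$ for $p,p'\in P$. Let $\mathcal R_+$ consist of the fractions as displayed with $a\ge0$, and $J$ of those with $a\in I_0$. Then $J$ is an ideal, and $Q=\mathcal R_++J$ is closed under sums and products and contains $\R_+$. For each $b\in\mathcal R$ we have $n\pm b\in Q$ for large $n$. Moreover $-1\notin Q$. Indeed, $-1=a/p+a'/p'$ with $a\ge0$ and $a'\in I_0$ would give $-a'p=pp'+ap'\in I_0\cap P$.

These properties imply that some algebra homomorphism $\varphi:\mathcal R\to\R$ is nonnegative on $Q$ \citep{Kri,BSS}. We recall the argument. The linear functionals that are nonnegative on $Q$ and have $\varphi(1)=1$ form a pointwise compact convex set. It is nonempty by the Hahn--Banach theorem applied to $b\mapsto\inf\{r:r-b\in Q\}$. Let $\varphi$ be an extreme point. If $b-\frac14$ and $\frac34-b$ are in $Q$, the decomposition $\varphi=\varphi(b\,\cdot)+\varphi((1-b)\,\cdot)$ forces $\varphi(b\,\cdot)=\varphi(b)\varphi$. Such $b$ span $\mathcal R$, so $\varphi$ is multiplicative. Note that $\varphi$ vanishes on $J$.

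For $y\in O_\Theta$ let $b_y=1/(1+[y])$. Both $b_y$ and $1-b_y$ lie in $\mathcal R_+$, so we may define
\[
\chi(y)=\frac{1-\varphi(b_y)}{\varphi(b_y)}\in[0,\infty].
\]
Then $\chi(\one)=1$, and $b_{\one/y}=1-b_y$ gives $\chi(\one/y)=1/\chi(y)$. Applying $\varphi$ to the identity
\[
(1-b_x)(1-b_y)\,b_{xy}=b_xb_y\,(1-b_{xy})
\]
gives $\chi(xy)=\chi(x)\chi(y)$ when both factors are finite.

Let $S$ be a finite set on which $\chi$ is finite. We may assume $\one\in S$. Put $p=\sum_{y\in S}[y]$. From $([y]/p)\,b_y=(1/p)(1-b_y)$ we get $\varphi([y]/p)=\chi(y)\varphi(1/p)$ for $y\in S$. These numbers sum to $1$, so $\varphi(1/p)>0$. If $a\in I_0$ is supported in $S$, then $\varphi(a/p)=0$, and therefore
\begin{equation}\label{eq:chi}
\sum_{y\in S}a(y)\chi(y)=0 .
\end{equation}
So every vector in $\R^S$ orthogonal to all tilts is orthogonal to $\chi$, and $\chi$ agrees on $S$ with a linear combination of tilts.

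Finally, $[c\one]-c[\one]\in I_0$ for every $c>0$, since $u$ is homogeneous. By \eqref{eq:chi}, $\chi(c\one)=c$ whenever it is finite. One of $\chi(c\one)$ and $\chi(c^{-1}\one)$ is finite and they are reciprocal, so $\chi(c\one)=c$ always. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}

A utility that vanishes almost everywhere on $\Delta^\circ(\Theta)$ cancels against any compactly supported measure with a density on $O_\Theta$. By Lemma~\ref{lem:faces}, it remains to show that a piecewise smooth $u$ satisfying \eqref{eq:cancel} vanishes almost everywhere on $O_\Theta=(0,\infty)^K$, where $K=|\Theta|$.

For $\psi\in C_c^\infty(O_\Theta)$, let $G(x)=\int u(xy)\psi(y)\,dy$. It is homogeneous of degree one, $|G(x)|\le C|x|$, and $G$ satisfies \eqref{eq:cancel} with the same $\nu$. It suffices to show that $G=0$ for each $\psi$.

\emph{Step 1: smoothness in ratios.} Take any ordering $1,\dots,K$ of $\Theta$, and put $r_j=x_{j+1}/x_j$. We claim that $G(x)=x_1g(r)$ with $g$ smooth on $[0,\infty)^{K-1}$, boundary included.

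The pieces with nonempty interior in the face can be separated pairwise by hyperplanes, and they cover the face up to a null set. So each agrees with a polytope up to a null set. Hence $u$ is almost everywhere a finite sum of terms $|x|\,v(x/|x|)$, with $v$ smooth, each multiplied by indicators of homogeneous half-spaces.

Almost everywhere, a half-space indicator that involves $x_1$ equals $1\{x_1>\ell\}$ or $1-1\{x_1>\ell\}$, where $\ell$ is linear in $x_2,\dots,x_K$. Also
\[
1\{x_1>\ell\}\,1\{x_1>\ell'\}=1\{x_1>\ell\}\,1\{\ell\ge\ell'\}+1\{x_1>\ell'\}\,1\{\ell<\ell'\}.
\]
So we can arrange that each term has at most one indicator involving $x_1$. Repeating this for $x_2,x_3,\dots$, we may assume that each product of indicators has the form $\prod_{j\in D}1\{x_j>\sum_{k>j}\ell_{jk}x_k\}$ for some $D\subseteq\Theta$.

With $x=(1,r_1,r_1r_2,\dots)$, such a term contributes to $g(r)$ the amount
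\[
\int|xy|\,v\Big(\frac{xy}{|xy|}\Big)\psi(y)\prod_{j\in D}1\Big\{y_j>\sum_{k>j}\ell_{jk}\,r_j\cdots r_{k-1}\,y_k\Big\}\,dy .
\]
Substitute $z_j=y_j-\sum_{k>j}\ell_{jk}r_j\cdots r_{k-1}y_k$ for $j\in D$, and $z_j=y_j$ otherwise. This map is triangular with determinant one, and its inverse is polynomial in $r$. The domain becomes $\{z_j>0\text{ for }j\in D\}$, which does not depend on $r$. As $|xy|\ge y_1$ is bounded below on $\supp\psi$, the integrand is smooth in $(r,z)$. Its support in $z$ is compact, locally uniformly in $r$. This proves the claim.

\emph{Step 2: boundary limits.} Let $\mathcal P=(\Theta_1,\dots,\Theta_n)$ be an ordered partition of $\Theta$. Let $x^\eps$ be $x$ with the coordinates in $\Theta_b$ multiplied by $\eps^{b-1}$, and put $G_{\mathcal P}(x)=\lim_{\eps\to0}G(x^\eps)$. Take any ordering of $\Theta$ that lists the blocks in order. By Step 1 the limit exists and equals $x_1g(r)$, with the ratios $r_j$ that straddle two blocks set to zero.

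So $G_{\mathcal P}$ is continuous, and homogeneous of degree one in the block $\Theta_1$ and of degree zero in each other block. It satisfies \eqref{eq:cancel} by dominated convergence, since $x^\eps y=(xy)^\eps$ and $|(xy)^\eps|\le|xy|$ for $\eps\le1$.

\emph{Step 3: all limits vanish.} We show $G_{\mathcal P}=0$ by downward induction on $n$. The case $n=1$ is the desired conclusion. Assume the statement for all partitions with more blocks, an empty assumption when $n=K$.

In an ordering as in Step 2, setting one more ratio to zero amounts to splitting a block. So, with the straddling ratios set to zero, $g$ vanishes whenever any remaining ratio does. Integrating its mixed derivative bounds $|g|$ on the unit cube by a constant times the product of the remaining ratios. Given $x$, we can order each block so that $x_k$ decreases within it. There are finitely many orderings, so
\[
|G_{\mathcal P}(x)|\le C\,\min_{k\in\Theta_1}x_k\ \prod_{b=2}^n\frac{\min_{k\in\Theta_b}x_k}{\max_{k\in\Theta_b}x_k}.
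\]

Let $\gamma(x)$ be the geometric mean of the coordinates in $\Theta_1$, and $q=G_{\mathcal P}/\gamma$. In logarithmic coordinates $q$ is a function on the vector space $E=\prod_b(\R^{\Theta_b}/\R\one)$. By the last bound it decays exponentially on $E$. Also $\int q(t+s)\,m(ds)=0$ for all $t\in E$, where $m$ is the image of $\gamma(y)\nu(dy)$, a finite nonzero positive measure. The Fourier transform of $m$ is nonzero near the origin, so that of $q$ vanishes there. The transform of $q$ is real analytic, hence $q=0$. When $n=K$, the space $E$ is a point and the equation gives $q=0$ directly. \qed

\subsection{Proof of Proposition \ref{prop:test} and Example \ref{ex:muntz}}

On an edge we parametrize $T$ by the log odds $t$. Then $f$ is as in Section 5.2, and $w(t)=e^{|t|/2}$. We now write $\hat\phi(z)=\int e^{zs}\phi(s)\,ds$, which is bounded and continuous on $\overline\Sigma$ and holomorphic on $\Sigma$. The exponents $\alpha\in[0,1]$ correspond to the real points $z=\alpha-\frac12$.

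We may assume $\eps<\frac12$. Then $|f(t)|\le Ce^{(1/2-\eps)|t|}$. So $L^\pm$ is holomorphic for $\pm\re z>\frac12-\eps$, and bounded for $\pm\re z\ge\frac12-\frac\eps2$.

\emph{`Only if' direction.} Take a nonzero $\phi\ge0$ in $I$, and put
\[
F(z)=\int\phi(s)\int_0^sf(r)e^{z(s-r)}\,dr\,ds .
\]
The inner integral is at most $Cw(s)/\eps$ in modulus, so $F$ is bounded and holomorphic on $\Sigma$. Multiply $\int f(t+s)\phi(s)\,ds=0$ by $e^{-zt}$, and integrate over $t>0$ or over $t<0$. This gives $\hat\phi L^\pm=F$ on $\{z\in\Sigma:\pm\re z>\frac12-\eps\}$. So $F/\hat\phi$ joins $L^+$ to $L^-$. It has no real pole because $\hat\phi>0$ on $[-\frac12,\frac12]$.

\emph{`If' direction.} We use two standard facts about a ratio of bounded holomorphic functions on a disc \citep[Chapters I and II]{Gar}. Its poles satisfy the Blaschke condition. If it is a holomorphic function $g$, then $\log^+|g|$ is at most the Poisson integral of the weak$^*$ limit, as $r\to1$, of the measures $\log^+|g(re^{i\theta})|\,d\theta/2\pi$.

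The map $\zeta=e^{i\pi z}$ sends $\Sigma$ onto the right half-plane. The poles $\zeta_n$ of $L$, listed with multiplicity, lie in the sector $|\arg\zeta|\le\pi(\frac12-\eps)$ and accumulate only at $0$ and $\infty$. The Blaschke condition therefore reads $\sum|\zeta_n|/(1+|\zeta_n|^2)<\infty$. Let $B$ be the Blaschke product with these zeros, whose factors are unimodular multiples of $(\zeta-\zeta_n)/(\zeta+\bar\zeta_n)$. As a function of $z$, it is holomorphic near $\overline\Sigma$. On $\overline\Sigma$ we have $|B|\le1$ and
\[
|B'(z)|\le\sum_n\frac{2\pi|\zeta||\zeta_n|}{|\zeta+\bar\zeta_n|^2}\le C\sum_n\frac{|\zeta||\zeta_n|}{|\zeta|^2+|\zeta_n|^2}\le C'e^{\pi|\im z|}.
\]

The function $BL$ is holomorphic on $\Sigma$ and bounded near both boundary lines. So the limit measure for $\log^+|BL|$ has a bounded density, apart from possible atoms at the two ends of the strip. The Poisson kernels of the ends are $\re\zeta$ and $\re\zeta^{-1}$. Hence $\log|BL|\le C+c\re\cos\pi z$ for some $c\ge0$. Put
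\[
\Phi(z)=B(z)\,e^{z^2-c\cos\pi z}.
\]
Since $\re\cos\pi z\ge0$ on $\overline\Sigma$, the functions $\Phi$, $\Phi'$ and $\Phi L$ are $O(e^{-(\im z)^2/2})$ there. Also $\Phi$ has no zero on $[-\frac12,\frac12]$.

Define $\phi(s)=\frac1{2\pi i}\int_{\re z=x}\Phi(z)e^{-zs}\,dz$. By Cauchy's theorem this does not depend on $x\in[-\frac12,\frac12]$. By Plancherel's theorem $(1+|s|)e^{\pm s/2}\phi(s)$ is square integrable, so $\int|\phi|w<\infty$ and $\hat\phi=\Phi$. Using $x=\frac12$ for $r>0$ and $x=-\frac12$ for $r<0$,
\[
\int f(r)\phi(r-t)\,dr=\frac1{2\pi i}\Big(\int_{\re z=1/2}-\int_{\re z=-1/2}\Big)\Phi(z)L(z)e^{zt}\,dz=0 .
\]
So the real and imaginary parts of $\phi$ lie in $I$, and condition (iii) of Lemma~\ref{lem:equiv} holds. \qed

\textbf{Example \ref{ex:muntz}.} Here $L(z)=\frac12\sum_na_n[(z-i\lambda_n)^{-1}+(z+i\lambda_n)^{-1}]$. Its poles are the points $\pm i\lambda_n$, and for them the Blaschke condition is $\sum e^{-\pi\lambda_n}<\infty$. So this condition is necessary for $u$ to cancel. If it holds, the maximum principle for bounded functions gives $|B(z)/(z\mp i\lambda_n)|\le2$ on $\Sigma$. Then $BL$ is bounded, and $u$ cancels by Proposition~\ref{prop:test}.

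Now suppose that a nonzero finitely supported $m$ satisfies \eqref{eq:log}. By uniqueness of the coefficients of an absolutely convergent trigonometric series, $\int e^{zs}m(ds)$ vanishes at every $i\lambda_n$. A nonzero entire function of exponential type has $O(R)$ zeros in $|z|\le R$, by Jensen's formula. This is impossible for $\lambda_n=c\log(n+1)$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

We suppose that $u$ cancels and show that it vanishes. By symmetry, the end in question is $t=+\infty$.

\emph{Part (a).} Take a nonzero $\phi\ge0$ in $I$, and let $Z$ be the set of zeros of $\hat\phi$ in $\overline\Sigma$. It is closed and has no real point, so it misses some horizontal strip $\Sigma'=\{|\im z|<\eta\}$.

We first extend $L^\pm$ to one holomorphic function on $\C\setminus Z$. Complexify $A$ and $I$, and adjoin a unit to $A$ to obtain $A_1$. The characters of $A_1$ are the maps $\psi\mapsto\hat\psi(\zeta)$ with $\zeta\in\overline\Sigma$, together with the one that vanishes on $A$ \citep{GRS}. Define $h_z\in A$ by
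\[
h_z(t)=e^{-zt}1\{t>0\}\ \text{ if }\re z>\tfrac12,\qquad h_z(t)=-e^{-zt}1\{t<0\}\ \text{ if }\re z<-\tfrac12 .
\]
In both cases $\hat h_z(\zeta)=1/(z-\zeta)$, so $h_z*(1+(z-1)h_1)=h_1$.

The transform of $1+(z-1)h_1$ is $(z-\zeta)/(1-\zeta)$. A character of $A_1/I$ either vanishes on $A$ or comes from a point of $Z$. So this element is invertible in $A_1/I$ for all $z\notin Z$. Thus $R(z)=h_1(1+(z-1)h_1)^{-1}$ is a holomorphic function from $\C\setminus Z$ to $A/I$, equal to the class of $h_z$ when $|\re z|>\frac12$. Integration against $f$ is a continuous functional on $A/I$. Applying it to $R(z)$ gives the required extension $L$.

Next, choose signs $\sigma_n$ with $\sigma_nf\ge0$ on $(t_n,t_{n+1})$, and put
\[
p(t)=\sigma_1\prod_{n\ge2:\ \sigma_n\ne\sigma_{n-1}}\Big(1-\frac{t^2}{t_n^2}\Big)=\sum_jc_jt^j .
\]
Then $pf\ge0$ almost everywhere on $(t_1,\infty)$. As $t_n/n\to\infty$, comparison with the product for $\sinh$ gives $\sum|c_j||t|^j\le C_\eps e^{\eps|t|}$ for every $\eps>0$. Hence $(j!\,|c_j|)^{1/j}\to0$. By Cauchy's estimates, $\tilde L=\sum_j(-1)^jc_jL^{(j)}$ converges locally uniformly on $\C\setminus Z$. It equals $\int_0^\infty pfe^{-zt}dt$ for $\re z>\frac12$, and $-\int_{-\infty}^0pfe^{-zt}dt$ for $\re z<-\frac12$.

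Landau's theorem says that if the Laplace transform of an eventually nonnegative function has a finite abscissa of convergence, then that real point is a singularity \citep[Chapter II, \S5]{Wid}. Since $\tilde L$ is holomorphic on $\Sigma'$, the integral $\int_0^\infty pfe^{-zt}dt$ must converge absolutely for all $z$, and it equals $\tilde L$ on $\Sigma'$. So the two-sided transform of $pf$ converges absolutely for $\re z<-\frac12$ and vanishes on an open subset of that half-plane. Therefore $pf=0$, and so $f=0$, almost everywhere.

\emph{Part (b).} Put $\theta=\alpha-\frac12$. The ratio in the statement is $k(t)=f(t)e^{-\theta t}$. Proposition~\ref{prop:test} applies, and $L^\pm$ converges for $\pm(\re z-\theta)>0$. So the poles of $L$ can lie only on the line $\re z=\theta$. As $k(t)\to0$ at $+\infty$, we have $\eta L^+(\theta+\eta+i\xi)\to0$ as $\eta\downarrow0$, for each real $\xi$. Hence $L$ has no pole at all.

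The Fourier transform of $k(t)e^{-\eta|t|}$ is $L(\theta+\eta+i\xi)-L(\theta-\eta+i\xi)$, which therefore tends to zero locally uniformly. So the bounded function $k$ has zero Fourier transform as a distribution, and $k=0$ almost everywhere.

\emph{Finite cancellation under (a).} Let a nonzero positive $m$ with finite support satisfy \eqref{eq:log}. After a translation, the least and greatest points of its support are $0$ and $D$. If $D=0$, then $f=0$ at once. Otherwise, the gaps $t_{n+1}-t_n$ are unbounded, so $f$ has one weak sign on some interval $[b,b+2D]$. For $t\in[b,b+D]$ all terms of \eqref{eq:log} have that sign, so $f(t)=0$.

Let $d>0$ be the least distance between two points of $\supp m$. Suppose $f$ vanishes on a closed interval of length at least $D$. Solving \eqref{eq:log} for its first or its last term shows that $f$ vanishes on the interval enlarged by $d$ at both ends. Iterating gives $f\equiv0$. \qed

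\end{document}
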